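# Bounded first integrals with prescribed moments in negative curvature, and the drifts of non-local convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a Cartan–Hadamard manifold of pinched negative curvature and bounded geometry, every divergence-free symmetric tensor field bounded in $C^{1,\alpha}$ is the moment of a bounded first integral of the geodesic flow. No decay or symmetry is assumed. Dually, the geodesic X-ray transform satisfies a global $L^1$ stability estimate. The statement is false in Euclidean space. As an application we answer a question of González, Ignat, Manea and Moroianu: a vector field bounded in $C^{1,\alpha}$ arises in the concentration limit of their non-local convection model if and only if it is divergence-free. We also prove that the nonlinear model converges strongly to the entropy solution without any diffusion.

## 1. Introduction

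Throughout, $(M,g)$ is complete and simply connected, of dimension $n\ge2$, with $-\Lambda^2\le\sec\le-1$ and with all covariant derivatives of the curvature bounded. Up to scaling, this includes $\mathbb H^n$ and the universal cover of every closed negatively curved manifold.

Let $\phi_t$ be the geodesic flow on the unit sphere bundle $SM$, and let $X$ be its generator. A *first integral* is a function $w$ on $SM$ with $w\circ\phi_t=w$. Its *moment* of order $m$ is the symmetric tensor field
$$Lw(x)=\int_{S_xM}w(x,v)\,v^{\otimes m}\,dv .$$

We identify a symmetric $m$-tensor field $f$ with the function $f_x(v,\dots,v)$ on $SM$, and write $(B,f)=\int_M\langle B,f\rangle$. Then $X$ acts on tensors as the symmetrized covariant derivative $d^s$, and $(Lw,f)=\int_{SM}wf$. Hence the moments of a bounded first integral are *divergence-free*: $(d^s)^*Lw=0$. For $m=0$ this condition is vacuous.

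We write $\mathcal C^s$ for the uniform Hölder–Zygmund spaces, so that $\mathcal C^{1+\alpha}=C_b^{1,\alpha}$ for $0<\alpha<1$. The divergence-free subspace is $\mathcal C^s_{\rm sol}$.

### 1.1. The main theorem

**Theorem A.** *Let $m\ge0$ and $s>1$. For every symmetric $m$-tensor field $B\in\mathcal C^s_{\rm sol}$ there is a continuous first integral $w$ with*
$$Lw=B,\qquad \|w\|_{L^\infty}\le C(M,m,s)\,\|B\|_{\mathcal C^s}.$$
*If $B\in C_b^\infty$, there is a bounded solution $w$ of class $C^k$ for any prescribed $k$.*

Let $\mathcal G$ be the space of oriented geodesics with its Liouville measure, and let $If(\gamma)=\int_{\mathbb R}f(\gamma,\dot\gamma)\,dt$ be the X-ray transform. Fubini's theorem gives $(Lw,f)=\int_{\mathcal G}w\,If$, so Theorem A has the following consequence.

**Corollary B.** *For $s>1$ and every integrable symmetric $m$-tensor field $f$,*
$$\sup\big\{|(B,f)|:\ B\in\mathcal C^s_{\rm sol},\ \|B\|_{\mathcal C^s}\le1\big\}\le C\,\|If\|_{L^1(\mathcal G)} .$$

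### 1.2. Non-local convection

Following [GIMM, Hypotheses 1.2–1.4], call $G:TM\to[0,\infty)$ *admissible* if:

- $G$ is invariant under the geodesic flow and is $C^1$ off the zero section;
- $k_G(r)=\sup_{x,\,|V|=r}G(x,V)$ satisfies $\int_0^\infty k_G(r)(1+r)(e^r\sinh r)^{n-1}dr<\infty$;
- the *drift* $B_G(x)=-\int_{T_xM}G(x,V)V\,dV$ is $C^1$.

With $\varrho(r)=(\sinh r/r)^{n-1}$ and $0<\varepsilon<1$, put
$$\mathcal L_\varepsilon u(x)=\frac1\varepsilon\int_{T_xM}G(x,V)\big(u(\exp_x\varepsilon V)-u(x)\big)\varrho(\varepsilon|V|)\,dV .$$
On $\mathbb H^n$ this is exactly the convection operator of [GIMM]. That paper proves weak convergence to linear transport by $B_G$. It treats nonlinear convection when a diffusion term is present.

Its authors set out to see whether negative curvature has a qualitative effect. In their Remark 6.3 they ask for a description of the set $\mathcal X$ of all drifts, and they observe that finitely many values of $B_G$ can be prescribed.

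**Theorem C.**

1. *Every element of $\mathcal X$ is bounded and divergence-free. Conversely, $\mathcal X$ contains every divergence-free vector field in $C_b^{1,\alpha}$, for every $0<\alpha<1$.*
2. *On $\mathbb H^n$ there is a smooth divergence-free vector field, belonging to $\mathcal C^s$ for all $s<1$, that is not the moment of a bounded first integral.*
3. *On $\mathbb R^n$ no non-constant continuous periodic vector field is the moment of a bounded first integral.*

Thus negative curvature makes the model universal for uniformly regular incompressible flows, whereas the flat model cannot produce even the shear flow $\sin(x_1)\partial_2$. Part 2 shows that the threshold $s=1$ in Theorem A cannot be lowered. We do not decide the endpoint $s=1$ itself.

**Theorem D.** *Let $G$ be admissible, let $\mathsf f\in C^1(\mathbb R)$ be nondecreasing, and let $u_0\in L^\infty(M)$. The solutions of $\partial_tu^\varepsilon=\mathcal L_\varepsilon\mathsf f(u^\varepsilon)$, $u^\varepsilon(0)=u_0$, converge in $L^1_{\rm loc}([0,\infty)\times M)$ to the unique entropy solution of*
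$$\partial_tu+\operatorname{div}(\mathsf f(u)B_G)=0,\qquad u(0)=u_0 .$$

By Theorem C, every such conservation law with a divergence-free $C_b^{1,\alpha}$ velocity is therefore a concentration limit. The same holds for the convection–diffusion equations of [GIMM, Theorem 1.7].

### 1.3. Previous results

First integrals with prescribed moments are a basic tool in geometric inverse problems.

- On compact simple manifolds, smooth ones were constructed by Pestov–Uhlmann [PU] for $m=0$ and by Dairbekov–Uhlmann [DU] for $m=1$. Paternain–Zhou [PZ] treated all $m$, given solenoidal injectivity. These results apply to balls in $M$, but give no bound uniform in the radius.
- On closed negatively curved manifolds, Paternain–Salo–Uhlmann [PSU] and Guillarmou [Gu] constructed invariant distributions with prescribed moments. By ergodicity, the non-constant ones are never bounded functions.
- On Cartan–Hadamard manifolds, Lehtonen–Railo–Salo [LRS] proved solenoidal injectivity for tensors that decay, with their first derivatives, at an exponential rate greater than $(n+1)\Lambda/2$. For asymptotically hyperbolic metrics there are results on injectivity [GGSU], on weighted $L^2$ stability [Ep], and on mapping properties on the hyperbolic disc [EMZ].

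None of these produces bounded first integrals for general non-decaying data. To my knowledge, Theorem A is new even on $\mathbb H^2$ with $m=0$ or $1$.

Ergodicity also shows that the construction must break symmetry. If $B$ is a non-zero vector field invariant under a cocompact group, then $w$ cannot be invariant under that group.

### 1.4. Method

Section 3 converts $L^2$ energy estimates into $L^1$ estimates, using almost convex weights and conformal changes of metric. Section 4 combines these with an approximate Livšic theorem in $L^1$, and solves $Lw=B$ up to an error that is small in a weak norm. Section 5 constructs a bounded parametrix. Its key step is to add oscillations that are invisible to $L$ but cancel the source along nearly radial geodesics. Section 6 iterates the two constructions, and Section 7 proves Theorems C and D.

## 2. Preliminaries

### 2.1. Frequency decomposition

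Both $M$ and $SM$ (with the Sasaki metric) have bounded geometry. On each we use charts of a fixed small size, with bounded overlap and uniform bounds on all derivatives. On $SM$ we take flow boxes, so that $X=\partial_1$. Let $(\rho_i)$ be a uniform subordinate partition of unity, and let $\tilde\rho_i$ be uniform cutoffs equal to $1$ on $\operatorname{supp}\rho_i$.

Let $\varphi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\Delta_0=\varphi(D)$ and $\Delta_j=\varphi(2^{-j}D)-\varphi(2^{1-j}D)$ for $j\geq 1$. Define
$$S_ju=\sum_i\tilde\rho_i\,\varphi(2^{-j}D)(\rho_iu),\qquad a_j(u)=\sum_i\|\Delta_j(\rho_iu)\|_1,\qquad \|u\|_{\mathcal C^s}=\sup_{i,j}2^{js}\|\Delta_j(\rho_iu)\|_\infty ,$$
where $s\in\mathbb R$. With $S_\infty=\mathrm{Id}$, we have the standard bounds
$$a_j(u)\le C2^{-jk}\|u\|_{W^{k,1}},\quad \|S_\ell u\|_{W^{k,1}}\le C\sum_{j\le\ell}2^{jk}a_j(u),\quad \|u-S_\ell u\|_1\le C\sum_{j>\ell}a_j(u). \tag{2.1}$$

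Since $X\in C_b^\infty$, there are constants $1\le\gamma_0\le\gamma_1\le\cdots$ such that
$$\sum_{a\le k}|\nabla^a(q\circ\phi_t)|\le C_ke^{\gamma_k|t|}\sum_{a\le k}|\nabla^aq|\circ\phi_t . \tag{2.2}$$

### 2.2. Distance functions

Write $d_p=d(p,\cdot)$. For fixed $x$, let $r=d_x$ and $\theta\in S_xM$ be polar coordinates, with volume element $dy=J(x,y)\,dr\,d\theta$. Recall that $J(x,y)=J(y,x)$. Put $\hat r=\min(r,1)$.

**Lemma 1.** *For $k\ge1$, uniformly in $x$,*
$$|\nabla^{k+1}r|+|\nabla^k\theta|+|\nabla^k\log J|\le C_k\hat r^{-k}.$$

*Proof.* For $r\le2$, use normal coordinates. For $r\ge1$, the shape operator $U$ of the spheres satisfies $1\le U\le C$, and
$$\nabla_rU=-U^2-\mathrm{Rm}(\cdot,\partial_r)\partial_r,\qquad \partial_r\theta=0,\qquad\partial_r\log J=\operatorname{tr}U .$$
Let $\bar\nabla$ be the connection of the spheres. For a tangential tensor $T$,
$$\nabla_r\bar\nabla T=\bar\nabla\nabla_rT-\bar\nabla_{U\cdot}T+\mathrm{Rm}*T,$$
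and the last term is absent for scalars. Differentiate the three equations $k$ times. Since $U\ge1$, induction on $k$ gives
$$\partial_r|\bar\nabla^kT|\le-k|\bar\nabla^kT|+C_k ,$$
first for $T=U$ and then for $T=\theta$ and $T=\log J$. So all tangential derivatives are bounded. The equations express radial and mixed derivatives in terms of these. ∎

Let $(p|p')_y=\frac12\big(d_p(y)+d_{p'}(y)-d(p,p')\big)$ be the Gromov product.

**Lemma 2.** *If $(p|p')_y\ge R\ge3$, then $|\nabla^2(d_p-d_{p'})(y)|\le Ce^{-R/2}$.*

*Proof.* On the unit ball about $y$, the Gromov product is at least $R-1$, and hence so are both distances. By comparison, the angle $\vartheta$ between $\nabla d_p$ and $\nabla d_{p'}$ satisfies
$$2\sinh d_p\sinh d_{p'}\sin^2(\vartheta/2)\le\cosh d(p,p').$$
Thus $|\nabla(d_p-d_{p'})|\le Ce^{-R}$ on that ball. Interpolate with the bound on third derivatives in Lemma 1. ∎

### 2.3. An escape function

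Fix $o\in M$ and put
$$b=\log\cosh d_o,\qquad\sigma=\operatorname{artanh}(Xb).$$
Then $\nabla b\in C_b^\infty$ by Lemma 1, and $\nabla^2b\ge g-db\otimes db$ by Hessian comparison. Since $Xb=\tanh(d_o)\langle v,\nabla d_o\rangle$, we get
$$X\sigma\ge1,\qquad|\sigma|\le d_o,\qquad|v-\operatorname{sgn}(\sigma)\nabla d_o|\le2e^{-|\sigma|}. \tag{2.3}$$
In particular, uniformly in $x$,
$$\big|\{v\in S_xM:|\sigma(x,v)|\ge t\}\big|\le Ce^{-t}. \tag{2.4}$$

Every orbit crosses $\Sigma=\{\sigma=0\}$ exactly once, transversally, so $SM\cong\Sigma\times\mathbb R$. Smooth functions of $\sigma$ that are constant near $+\infty$ and near $-\infty$ belong to $C_b^\infty(SM)$. Fix a nondecreasing such function $\kappa$, equal to $0$ for $\sigma\le-\frac12$ and to $1$ for $\sigma\ge\frac12$. Then $X\kappa\ge0$ has integral $1$ along each orbit.

Fix also an even $\beta\in C_c^\infty(-1,1)$ with $\beta=1$ on $[-\frac12,\frac12]$.

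### 2.4. Spaces of first integrals

Put $\mathcal Iq=\int_{\mathbb R}q\circ\phi_t\,dt$. Let $\mathcal W^k$ be the Banach space of $C^k$ first integrals for which
$$[w]_k=\sum_{a\le k}\ \sup_{|\sigma|\le1}|\nabla^aw|<\infty .$$
Note that $[w]_0=\|w\|_\infty$. For an even function $\omega$, polar coordinates give
$$L\Big(\int\omega(t)\,q\circ\phi_t\,dt\Big)(x)=\sum_\pm\int_M\omega(r)\,q(y,\pm\nabla r)\,(\pm\theta)^{\otimes m}\,\frac{dy}{J(x,y)} . \tag{2.5}$$

**Lemma 3.** (a) *We have $\|Lw\|_{C_b^k}\le C_k[w]_k$.*

(b) *Let $\lambda\ge2$ and $P>k+\gamma_k$. Suppose $q$ is smooth and*
$$|\nabla^aq|\le H\lambda^a\min(1,\lambda e^{-|\sigma|})^{P-a}\qquad(0\le a\le k).$$
*Then $\|\mathcal Iq\|_\infty\le CH\log\lambda$ and $[\mathcal Iq]_k\le CH\lambda^{k+\gamma_k}$.*

*Proof.* (a) Write $w=\mathcal Iq$ with $q=(X\kappa)w$, and split the time integral using $\beta$ and $1-\beta$. The first part is controlled by (2.2).

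For the second part, differentiate (2.5) in $x$ with $y$ fixed. By Lemma 1 with the two points exchanged, the derivatives of order at most $k$ are bounded by
$$C[w]_k\sum_\pm\int_M\mathbf 1_{\{|\sigma|\le1\}}(y,\pm\nabla r)\frac{dy}{J}=C[w]_k\int_{S_xM}\int_{\mathbb R}\mathbf 1_{\{|\sigma|\le1\}}\circ\phi_t\,dt\,dv .$$
This is at most $C[w]_k$, because $X\sigma\ge1$.

(b) Since $X\sigma\ge1$, we have $|\mathcal Iq|\le H\int\min(1,\lambda e^{-|t|})\,dt\le CH\log\lambda$. On $\{|\sigma|\le1\}$ we have $|\sigma\circ\phi_t|\ge|t|-1$, so (2.2) gives
$$[\mathcal Iq]_k\le CH\lambda^k\int e^{\gamma_k|t|}\min(1,\lambda e^{-|t|})^{P-k}dt\le CH\lambda^{k+\gamma_k}.\qquad∎$$

## 3. $L^1$ estimates for vertical Fourier modes

Write $u=\sum_lu_l$, where $u_l\in\Omega_l$ is a spherical harmonic of degree $l$ on each fibre. The projections $u\mapsto u_l$ are bounded on every $W^{k,1}$. We have $X=X_++X_-$ with $X_\pm:\Omega_l\to\Omega_{l\pm1}$.

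We use two known results for compactly supported smooth functions.

*Pestov identity on $\Omega_l$* [PSU, §3]. On any Riemannian $n$-manifold, for $u\in\Omega_l$,
$$(2l+n-3)\|X_-u\|_2^2+\|\nabla^{\rm h}u\|_2^2-\int_{SM}\langle\mathrm{Rm}(\nabla^{\rm v}u,v)v,\nabla^{\rm v}u\rangle=(2l+n-1)\|X_+u\|_2^2 . \tag{3.1}$$
Here $\nabla^{\rm h}$ and $\nabla^{\rm v}$ are the horizontal and vertical gradients.

*Paternain–Salo estimate* [PS, Theorem 1.1], applied on a large ball. If $\sec\le-1$, $\tau\ge1$ and $l_0\ge1$, then
$$\sum_{l\ge l_0}l^{2\tau}\|u_l\|_2^2\le\frac{C_n}\tau\sum_{l>l_0}l^{2\tau}\|(Xu)_l\|_2^2 . \tag{3.2}$$

To pass to $L^1$ we need weights that are almost convex and yet integrable with respect to their centre. Radial weights cannot have both properties.

**Lemma 4.** *There are smooth functions $\psi_p$ on $M$, depending continuously on $p\in M$, such that*
$$\psi_p(p)=0,\qquad|\nabla\psi_p|\le C,\qquad\nabla^2\psi_p\ge-\tfrac14g,\qquad\sup_y\int_Me^{\psi_p(y)}\,dp<\infty .$$

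*Proof.* Put $t_1=(p|o)_y$ and $t_2=(y|o)_p$, so that $t_1-t_2=d_o(y)-d_o(p)$. Fix $A_0>(n-1)\Lambda$. Choose a smooth function $\Theta$ with $\Theta=0$ on $(-\infty,R]$, with $0\le\Theta''\le\epsilon$, and with $\Theta'=A_0+\epsilon$ near $+\infty$. Define
$$\psi_p(y)=A_0\big(b(y)-b(p)\big)-\Theta(t_1).$$
This is smooth because $t_1\le\min(d_p,d_o)$. The first two properties are clear.

Where $t_1<R$, the function $\psi_p$ is convex. Where $t_1\ge R$, both $\nabla^2b$ and $\nabla^2t_1$ equal $\nabla^2d_o+O(e^{-R/2})$, the latter by Lemma 2. There we have
$$\nabla^2\psi_p\ge(A_0-\Theta')\nabla^2d_o-(\epsilon+Ce^{-R/2})g\ge-C(\epsilon+e^{-R/2})g .$$
Fix $\epsilon$ small and $R$ large to obtain the third property.

Finally, $\psi_p(y)\le C-A_0t_2-\epsilon t_1$. Since triangles are uniformly thin, $p$ lies within distance $t_2+C$ of the point of the segment $[y,o]$ at distance $t_1$ from $y$. So the set of $p$ with $t_1\in[i,i+1]$ and $t_2\in[j,j+1]$ has volume at most $Ce^{(n-1)\Lambda j}$. Summing over $i,j\ge0$ proves the last property. ∎

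Define $\|u\|_*=\int_M\|e^{\psi_p}u\|_{L^2(SM)}\,dp$. Then
$$c\|u\|_1\le\|u\|_*\le C\|u\|_{W^{2n,1}} . \tag{3.3}$$
The first inequality holds because $\psi_p\ge-C$ on the unit ball about $p$. For the second, Sobolev embedding on unit balls gives
$$\|e^{\psi_p}u\|_2\le C\int_{SM}e^{\psi_p}\sum_{a\le2n}|\nabla^au|,$$
and we integrate in $p$.

**Proposition 5.** *Let $u\in C_c^\infty(SM)$.*

(a) *For every $l\ge1$, $\ \|u_l\|_1\le C_l\|X_+u_l\|_{W^{2n,1}}$.*

(b) *There are integers $\tau,l_0$, depending only on $M$ and $m$, such that for all $l\ge l_0$ and all compactly supported smooth $m$-tensors $f$,*
$$\|u_l\|_1\le C\|Xu-f\|_{W^{\tau+2n,1}} .$$

*Proof.* (a) Put $\omega=\psi_p/(l+\frac n2-1)$ and $\tilde g=e^{2\omega}g$. The denominator is at least $1$, so $\nabla^2\omega\ge-g/4$. For a plane with $g$-orthonormal basis $e_1,e_2$,
$$e^{2\omega}\,\widetilde{\sec}=\sec-\sum_{i=1}^2\nabla^2\omega(e_i,e_i)+\sum_{i=1}^2(e_i\omega)^2-|\nabla\omega|^2\le-\tfrac12 .$$

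We use the conformal covariance of $X_+$ (compare [DS]). Regard $u_l$ as a homogeneous harmonic polynomial on $T^*M$. Then $X_+u_l$ is the harmonic part of its Poisson bracket with $\mathcal H=|\xi|^2/2$. Since
$$\{e^{-2\omega}\mathcal H,u_l\}\equiv e^{-2\omega}\{\mathcal H,u_l\}\pmod{\mathcal H},$$
we have $\tilde X_+u_l=e^{-2\omega}X_+u_l$ as polynomials.

The $\tilde g$-unit cosphere is $\{|\xi|_g=e^\omega\}$. On it, the polynomials $u_l$ and $\tilde X_+u_l$ become $e^{l\omega}u_l$ and $e^{(l-1)\omega}X_+u_l$. The volume is multiplied by $e^{n\omega}$. Thus (3.1) for $\tilde g$ yields
$$\tfrac12\,l(l+n-2)\int e^{(2l+n-2)\omega}|u_l|^2\le(2l+n-1)\int e^{(2l+n-2)\omega}|X_+u_l|^2 .$$
The weight here is $e^{2\psi_p}$. Take square roots, integrate in $p$, and use (3.3).

(b) Apply (3.2) to $u'=e^{\psi_p}u$, with $l_0\ge\max(\tau,m+1)$. For $l>l_0$ we have $f_l=0$, so
$$\|(Xu')_l\|_2\le\|e^{\psi_p}(Xu-f)_l\|_2+C\big(\|u'_{l-1}\|_2+\|u'_{l+1}\|_2\big).$$
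Also $(1+1/l)^{2\tau}\le e^2$ for $l\ge l_0$. If $\tau$ is a sufficiently large even integer, the last two terms can therefore be absorbed in the left side of (3.2). With $\Delta^{\rm v}$ the vertical Laplacian, this gives
$$\|e^{\psi_p}u_l\|_2\le C\|e^{\psi_p}(\Delta^{\rm v})^{\tau/2}(Xu-f)\|_2\qquad(l\ge l_0).$$
Integrate in $p$ and use (3.3). ∎

## 4. Solving up to a weakly small error

The next lemma is an $L^1$ approximate Livšic theorem. It is in the spirit of [GoL] and of the radial estimates of [GBL]. The use of frequency cones follows [BT].

**Lemma 6.** *Let $K\ge4$ and $0<\delta<1$. Suppose $u^\nu,f^\nu,F^\nu\in C_c^\infty(SM)$ satisfy*
$$Xu^\nu=f^\nu-F^\nu,\qquad\|f^\nu\|_{W^{K,1}}\le C,\qquad\|F^\nu\|_1\to0,\qquad a_j(u^\nu)\le C2^{-\delta j}.$$
*Then there are $\tilde u^\nu\in C_c^\infty(SM)$, bounded in $W^{K-1,1}$, such that $X\tilde u^\nu-f^\nu\to0$ in $W^{K-3,1}$.*

*Proof.* **Cones.** Transport a covector $\xi$ on $SM$ by $\xi_t=\xi\circ(d\phi_t)^{-1}$. The number $\xi_t(X)$ is constant. Through the symplectic form, the rest of $\xi_t$ corresponds to a normal Jacobi field $Y$, and
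$$|\xi_t|^2=\xi(X)^2+E(t),\qquad E=|Y|^2+|Y'|^2 .$$
The function $Z=\langle Y,Y'\rangle$ satisfies $Z'\ge E\ge2|Z|$, and $|E'|\le CE$. Hence $\pm Z(\pm1)\ge\pm Z(0)+2c_0E(0)$ for some $c_0>0$. It follows that if $E(0)\ge|\xi|^2/4$ and $\pm Z(0)\ge-c_0E(0)$, then
$$|\xi_{\pm T}|\ge ce^T|\xi|\qquad(T\ge1). \tag{4.1}$$

At the centre of a chart, every covector either satisfies $\xi(X)^2\ge|\xi|^2/2$, or satisfies $E\ge|\xi|^2/2$ and one of $\pm Z\ge0$. The charts are small. So for $j\ge1$ we can use smooth conic cutoffs to split
$$\Delta_j=\Delta_j^0+\Delta_j^++\Delta_j^-$$
in such a way that $|\xi_1|\ge c|\xi|$ on the support of $\Delta_j^0$, and (4.1) holds throughout the chart on the support of $\Delta_j^\pm$. These multipliers are uniformly bounded on $L^1$.

**A recursive inequality.** Drop the index $\nu$. We claim that for every integer $p\ge1$,
$$a_j(u)\le C_0\sum_{\ell>j+p}a_\ell(u)+C_p\Big(2^{-jK}\big(\|u\|_1+\|f\|_{W^{K,1}}\big)+\|F\|_1\Big), \tag{4.2}$$
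with $C_0$ *independent of $p$*. The case $j=0$ is trivial, so let $j\geq1$.

Choose $T$ so that $e^T$ is a large multiple of $2^p$. Put $\bar u=\int\beta(t)\,u\circ\phi_t\,dt\big/\int\beta$, with $\beta\geq0$. The differences $u-\bar u$ and $u-u\circ\phi_{\pm T}$ are integrals of $(f-F)\circ\phi_t$ over bounded time intervals. They contribute only to the last term of (4.2). We may thus replace $u$ by $\bar u$ under $\Delta_j^0$, and by $u\circ\phi_{\pm T}$ under $\Delta_j^\pm$.

Since $X=\partial_1$ and $\|X^k\bar u\|_1\le C_k\|u\|_1$, we have
$$\sum_i\|\Delta_j^0(\rho_i\bar u)\|_1\le C2^{-jK}\|u\|_1 .$$

For $\Delta_j^\pm$, write $u=(u-S_{j+p}u)+S_{j+p}u$. The flow preserves volume, so the first summand contributes at most $C\|u-S_{j+p}u\|_1$, with $C$ independent of $T$. By (2.1), this gives the first term of (4.2).

Now consider the part of $S_{j+p}u$ coming from a chart $i'$. Compose it with $\phi_{\pm T}$, multiply by $\rho_i$, and take the Fourier transform at $\xi$. The result is a superposition, over $|\eta|\le2^{j+p+1}$ and with density bounded by $\|\rho_{i'}u\|_1$, of oscillatory integrals with phase
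$$\eta\cdot\phi_{\pm T}(y)-\xi\cdot y .$$
For $\xi$ in the support of $\Delta_j^\pm$, (4.1) and the choice of $T$ show that the gradient of this phase has size at least $c_T2^j$. By integration by parts, the Fourier transform and its $\xi$-derivatives are $O_{T,k}(2^{-jk})\|\rho_{i'}u\|_1$ there, for every $k$. The same bound follows for the $L^1$ norm after applying $\Delta_j^\pm$. For fixed $T$, each $i'$ interacts with boundedly many $i$. Summing proves (4.2).

**Conclusion.** Put $\alpha_j=\limsup_\nu a_j(u^\nu)$. Then
$$\alpha_j\le C2^{-\delta j},\qquad\alpha_j\le(\mathcal T\alpha)_j+C_p'2^{-jK},\qquad\text{where }(\mathcal T\alpha)_j=C_0\sum_{\ell>j+p}\alpha_\ell .$$
For large $p$, the positive operator $\mathcal T$ has norm at most $\frac12$ for both norms $\sup_j2^{\delta j}|\alpha_j|$ and $\sup_j2^{Kj}|\alpha_j|$. Iterating the inequality gives $\alpha_j\le2C_p'2^{-jK}$.

Choose $\ell_\nu\to\infty$ so slowly that $a_j(u^\nu)\le3C_p'2^{-jK}$ for $j\le\ell_\nu$ and large $\nu$. Put $\tilde u^\nu=S_{\ell_\nu}u^\nu$. By (2.1), this sequence is bounded in $W^{K-1,1}$, and $\|\tilde u^\nu-u^\nu\|_1\to0$.

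The functions $X\tilde u^\nu-f^\nu=X(\tilde u^\nu-u^\nu)-F^\nu$ are bounded in $W^{K-2,1}$. For each fixed $j$,
$$a_j(X\tilde u^\nu-f^\nu)\le C2^j\|\tilde u^\nu-u^\nu\|_1+C\|F^\nu\|_1\to0 .$$
By (2.1) and dominated convergence, they tend to $0$ in $W^{K-3,1}$. ∎

Put $K_0=\tau+2n+3$, with $\tau\geq 2$ as in Proposition 5.

**Proposition 7.** *For every $\eta>0$, every $k$, and every divergence-free $B\in C_b^1$, there is $w\in\mathcal W^k$ with*
$$[w]_k\le C_{\eta,k}\|B\|_{C_b^1},\qquad\|B-Lw\|_{\mathcal C^{-K_0}}\le\eta\|B\|_{C_b^1}.$$

*Proof.* **Step 1: an outgoing solution.** For a compactly supported smooth $m$-tensor $f$, put
$$u=(1-\kappa)\int_{-\infty}^0f\circ\phi_t\,dt-\kappa\int_0^\infty f\circ\phi_t\,dt,\qquad F=(X\kappa)\,\mathcal If .$$
Then $Xu=f-F$.

In each of these three integrals, the integrand at time $t$, including its cutoff, vanishes unless $|\sigma\circ\phi_t|\ge|t|-1$. Hence $u$ and $F$ have compact support. Since $|f(x,v)|\le|f(x)|$, volume preservation and (2.4) bound the $L^1$ norm of the integrand by $Ce^{-|t|}\|f\|_1$. By (2.2), its $W^{1,1}$ norm is at most $Ce^{\gamma_1|t|}\|f\|_{W^{1,1}}$. With $\delta=1/(1+\gamma_1)$ we obtain
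$$a_j(u)+a_j(F)\le C\|f\|_{W^{1,1}}\int\min\big(e^{-|t|},2^{-j}e^{\gamma_1|t|}\big)dt\le C2^{-\delta j}\|f\|_{W^{1,1}} . \tag{4.3}$$

**Step 2: an a priori estimate.** We claim that for every $\eta>0$ there is $C_\eta$ such that
$$|(B,f)|\le\|B\|_{C_b^1}\big(\eta\|f\|_{W^{K_0,1}}+C_\eta\|F\|_1\big) \tag{4.4}$$
for all divergence-free $B$ and all $f$. If not, there are sequences with
$$\|B^\nu\|_{C_b^1}=\|f^\nu\|_{W^{K_0,1}}=1,\qquad\|F^\nu\|_1\to0,\qquad|(B^\nu,f^\nu)|\ge\eta .$$
By (4.3), Lemma 6 applies with $K=K_0$. Let $\tilde u^\nu$ be the resulting sequence. Proposition 5(b) gives $\tilde u_l^\nu\to0$ in $L^1$ for $l\ge l_0$.

Suppose $l\ge m+1$ and $\tilde u_{l+2}^\nu\to0$ in $L^1$. By interpolation, this convergence holds in $W^{2n+1,1}$. Hence
$$X_+\tilde u_l^\nu=(X\tilde u^\nu-f^\nu)_{l+1}-X_-\tilde u_{l+2}^\nu\to0\quad\text{in }W^{2n,1},$$
and Proposition 5(a) gives $\tilde u_l^\nu\to0$ in $L^1$. By downward induction, $\|\tilde u_{m+1}^\nu\|_1\to0$.

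The restriction of $L$ to symmetric $m$-tensors is a parallel, positive definite bundle map. So $B^\nu=L\tilde B^\nu$ for tensors $\tilde B^\nu$ bounded in $C_b^1$. The function $X\tilde B^\nu$ is a tensor of order $m+1$. Since $B^\nu$ is divergence-free, it is orthogonal on $SM$ to all tensors of order $m-1$. It is therefore a spherical harmonic of degree $m+1$. Consequently
$$(B^\nu,f^\nu)=\int_{SM}\tilde B^\nu(f^\nu-X\tilde u^\nu)-\int_{SM}(X\tilde B^\nu)\,\tilde u_{m+1}^\nu\to0 .$$
This contradiction proves (4.4).

**Step 3: duality.** By (4.3), $\|F-S_\ell F\|_1\le C2^{-\delta\ell}\|f\|_{W^{1,1}}$. So (4.4) remains true with $2\eta$ in place of $\eta$ and $S_\ell F$ in place of $F$, for some $\ell=\ell(\eta)$.

Apply Hahn–Banach on the subspace $\{(f,S_\ell F)\}$ of $W^{K_0,1}\oplus L^1$. It gives $g_0\in L^\infty(SM)$ with $\|g_0\|_\infty\le C_\eta\|B\|_{C_b^1}$ and
$$\Big|(B,f)-\int_{SM}g_0\,S_\ell F\Big|\le2\eta\|B\|_{C_b^1}\|f\|_{W^{K_0,1}} .$$
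The integral equals $(Lw,f)$, where $w=\mathcal I\big((X\kappa)S_\ell^*g_0\big)$. The operator $S_\ell^*$ maps $L^\infty$ boundedly into each $C_b^k$, so Lemma 3(b) bounds $[w]_k$.

Testing against the kernels of $\Delta_j\rho_i$ gives $\|B-Lw\|_{\mathcal C^{-K_0}}\le C\eta\|B\|_{C_b^1}$, with $C$ independent of $\eta$. Rename $\eta$. ∎

## 5. A bounded parametrix

**Proposition 8.** *Let either $k=0$ and $s>1$, or $k\ge1$ and $s>k+\gamma_k+1$. For every integer $K\ge\max(k,1)$ there is a bounded linear map $Q:\mathcal C^s_{\rm sol}\to\mathcal W^k$ such that*
$$\|B-LQB\|_{C_b^K}\le C\|B\|_{\mathcal C^{-K}} .$$

*Proof.* **Step 1: local inversion.** We use the uniform pseudodifferential calculus on manifolds of bounded geometry [Sh]. In this calculus, uniformly elliptic operators have parametrices, and an operator of order $a$ maps $\mathcal C^t$ to $\mathcal C^{t-a}$ for all $t\in\mathbb R$.

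Define the truncated normal operator
$$Nh=L\int\beta(t)\,h\circ\phi_t\,dt .$$
By the standard local computation (see [SSU]), $N$ is a formally self-adjoint pseudodifferential operator of order $-1$. Its principal symbol is the quadratic form
$$h\mapsto\frac{2\pi}{|\xi|}\int_{S_xM\cap\xi^\perp}|h(v)|^2\,dv .$$
The kernel of this form consists of the polynomials divisible by $\xi(v)$. This is exactly the range of the symbol of $d^s$. Thus, if $E$ has principal symbol $|\xi|^{-3}$, the operator $N+d^sE(d^s)^*$ is uniformly elliptic. (Omit the second term if $m=0$.) Let $h$ be its parametrix applied to $B$.

Write $\equiv$ for equality up to a fixed smoothing operator applied to $B$. The operator $Nd^s$ is smoothing, because $Nd^sp=-L\int\beta'(t)\,p\circ\phi_t\,dt$ and $\beta'$ vanishes near $0$. Hence $(d^s)^*N$ is smoothing too.

Apply $(d^s)^*$ to the relation $Nh+d^sE(d^s)^*h\equiv B$. Since $(d^s)^*B=0$ and $(d^s)^*d^s$ is elliptic, we get $E(d^s)^*h\equiv0$, and so $Nh\equiv B$. Therefore
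$$\|Nh-B\|_{C_b^K}\le C\|B\|_{\mathcal C^{-K}},\qquad\|h\|_{\mathcal C^{t-1}}\le C_t\|B\|_{\mathcal C^t}. \tag{5.1}$$

The natural candidate $w=\mathcal Ih$ diverges in general. We modify $h$ one frequency at a time.

**Step 2: modified sources.** Write $h=\sum_{j\geq0}h_j$, where $h_j=\sum_i\tilde\rho_i\Delta_j(\rho_ih)$. Put $\lambda=2^j$ and $H_j=\sup_i\|\Delta_j(\rho_ih)\|_\infty$. By (5.1),
$$H_j\le C\lambda^{1-s}\|B\|_{\mathcal C^s},\qquad H_j\le C\lambda^{K+1}\|B\|_{\mathcal C^{-K}} . \tag{5.2}$$

On each chart disjoint from the unit ball about $o$, choose a uniformly smooth orthonormal frame $e_1,\dots,e_n$ with $e_n=\nabla d_o$. For $j\ge1$, split $\Delta_j$ by $2n$ smooth conic cutoffs. The charts are small, so we can arrange that for each cutoff there is $e\in\{\pm e_1,\dots,\pm e_n\}$ with
$$c_1\lambda\le\xi(e)\le|\xi|_g\le C_1\lambda \tag{5.3}$$
throughout the chart, for all frequencies $\xi$ in its support.

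This splits $h_j$ into pieces $h^\flat$ with $|\nabla^ah^\flat|\le C_a\lambda^aH_j$. Call a piece *radial* if $e=\pm e_n$, and *transverse* otherwise. On the remaining charts, near $o$, we do not split.

Put $A=2C_1$ and fix an integer $P>2K+\gamma_{2K}$. Let $\chi$ be a smooth even function of $\sigma$, equal to $0$ for $|\sigma|\le\sigma_0$ and to $1$ for $|\sigma|\ge\sigma_0+1$. The large constant $\sigma_0$ will be fixed in Step 3, independently of $j$. By (2.3), $\chi$ vanishes over the charts near $o$.

Define $q^\flat=h^\flat$ on those charts. Elsewhere define
$$q^\flat=\begin{cases}(1-\chi)\,h^\flat&\text{for a radial piece},\\[2pt]\big(1-\chi+\chi\,(1-e^{iA\lambda z})^P\big)h^\flat&\text{for a transverse piece},\end{cases}\qquad z=\operatorname{sgn}(\sigma)\langle v,e\rangle .$$
Let $q_j$ be the sum of the $q^\flat$, and put $w_j=\mathcal Iq_j$.

For a transverse piece, (2.3) gives $|z|\le2e^{-|\sigma|}$. So $q_j$ satisfies the hypothesis of Lemma 3(b), up to order $2K$, with $H=CH_j$. Hence
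$$\|w_j\|_\infty\le CjH_j,\qquad[w_j]_a\le C\lambda^{a+\gamma_a}H_j\quad(a\le2K). \tag{5.4}$$
By (5.2), the formula $QB=\operatorname{Re}\sum_{j\ge1}w_j$ defines a bounded map into $\mathcal W^k$.

**Step 3: the modification is invisible.** Put $\mathcal E_j=Lw_j-Nh_j$. We claim that for every $a$,
$$\|\mathcal E_j\|_\infty\le C_a\lambda^{-a}\|B\|_{\mathcal C^{-K}} . \tag{5.5}$$
We have
$$\mathcal E_j=L\!\int\big(1-\beta(\tfrac t\lambda)\big)q_j\circ\phi_t\,dt+L\!\int\big(\beta(\tfrac t\lambda)-\beta(t)\big)h_j\circ\phi_t\,dt+L\!\int\beta(\tfrac t\lambda)(q_j-h_j)\circ\phi_t\,dt . \tag{5.6}$$

*The first term.* For each $(x,v)$, either $|\sigma|\ge|t|/2$ or $|\sigma\circ\phi_t|\ge|t|/2$. So (2.4) gives
$$\int_{S_xM}e^{-|\sigma\circ\phi_t|}dv\le Ce^{-|t|/2}.$$
Since $|q_j|\le C\lambda H_je^{-|\sigma|}$, the first term is $O(\lambda e^{-\lambda/4}H_j)$.

For the other two terms, expand the components of each piece in plane waves $\tilde\rho_i(y)e^{iy\cdot\xi}$ with $|\xi|\asymp\lambda$. The coefficients have total mass at most $\lambda^{C}\|B\|_{\mathcal C^{-K}}$, with $C$ depending on $K$. It suffices to gain an arbitrary power of $\lambda$ for each plane wave. Indeed, summation over charts costs only a factor $C\lambda$: a geodesic segment of length $2\lambda$ meets $O(\lambda)$ charts, and $\int_{r\le\lambda}J^{-1}dy=C\lambda$.

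*The second term.* In (2.5) the integrand is supported in $r\ge\frac12$. By Lemma 1, every derivative of the amplitude is $O(J^{-1})$. Integration by parts in $y$ gains any power of $\lambda$.

*The third term, radial pieces.* Here $q^\flat-h^\flat=-\chi h^\flat$. If $\sigma_0$ is large, (2.3) and (5.3) give $|\xi(v)|\ge c_1\lambda/2$ on the support of $\chi$. Integration by parts in $t$ gains any power of $\lambda$.

*The third term, transverse pieces.* Here $q^\flat-h^\flat$ is a linear combination of the functions $\chi e^{i\ell A\lambda z}h^\flat$ with $1\le\ell\le P$. Let $\varsigma=\operatorname{sgn}\langle\nabla r,\nabla d_o\rangle$. On the support of the amplitude in (2.5), $\varsigma$ is locally constant, and by (2.3),
$$|\nabla r-\varsigma\nabla d_o|\le2e^{-\sigma_0},\qquad d_o\ge\sigma_0 .$$
For either sign in (2.5), the phase is
$$\Phi(y)=y\cdot\xi+\ell A\lambda\,\zeta(y),\qquad\zeta=\varsigma\langle\nabla r,e\rangle .$$
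Since $\langle\nabla d_o,e\rangle=0$, we have $\langle\nabla d_o,\nabla_ee\rangle=-\nabla^2d_o(e,e)$. Therefore
$$d\zeta(e)=\varsigma\,\nabla^2r(e,e)-\nabla^2d_o(e,e)+O(e^{-\sigma_0}). \tag{5.7}$$
For large $\sigma_0$, the vector $e$ is almost orthogonal to $\nabla r$, so $\nabla^2r(e,e)\ge\frac34\coth r\ge\frac3{4\hat r}$. We show that, if $\sigma_0$ is large enough,
$$|d\Phi(e)|\ge c\lambda/\hat r . \tag{5.8}$$

Suppose $\varsigma=-1$. Since $\nabla^2d_o(e,e)\ge1$, (5.7) gives $d\zeta(e)\le-\frac3{4\hat r}$. Hence
$$d\Phi(e)\le C_1\lambda-\tfrac32C_1\lambda/\hat r\le-\tfrac12C_1\lambda/\hat r .$$

Suppose $\varsigma=1$. Given $R\ge3$, let $x'$ be the point at distance $\max(r,R+1)$ from $y$ on the ray from $y$ through $x$. Then $d_{x'}\le r+d(x,x')$, with equality at $y$. So $\nabla^2r\ge\nabla^2d_{x'}$ at $y$.

If $\sigma_0$ is large in terms of $R$ and $\Lambda$, the points at distance $R+1$ from $y$ on $[y,x']$ and on $[y,o]$ are at most $1$ apart. Hence $(x'|o)_y\ge R$. Lemma 2 and (5.7) now give
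$$d\zeta(e)\ge-C(e^{-R/2}+e^{-\sigma_0}).$$
Fix $R$, and then $\sigma_0$, so that the right side is at least $-c_1/(2PA)$. Then $d\Phi(e)\ge c_1\lambda/2$. For small $r$, (5.7) also gives $d\zeta(e)\ge1/(2r)$. This proves (5.8).

By Lemma 1, the derivatives of $\Phi$ of order $a\ge1$ are $O(\lambda\hat r^{-a})$. Those of the amplitude $\mathsf a$ are $O(\hat r^{-a}J^{-1})$. By (5.8), each integration by parts
$$\mathsf a\mapsto-\operatorname{div}\Big(\frac{\mathsf a\,e}{i\,d\Phi(e)}\Big)$$
preserves the amplitude bounds and gains a factor $\lambda^{-1}$. There is no boundary term at $y=x$, since the flux through a small sphere of radius $r$ is $O(r)$. This proves (5.5).

**Step 4: summation.** Lemma 3(a), (5.2) and (5.4) give $\|\mathcal E_j\|_{C_b^{2K}}\le\lambda^C\|B\|_{\mathcal C^{-K}}$. Interpolating with (5.5), we get
$$\|\mathcal E_j\|_{C_b^K}\le C2^{-j}\|B\|_{\mathcal C^{-K}} .$$
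Since $s>1$, the series $\sum h_j$ converges uniformly, and so
$$B-LQB=\operatorname{Re}\Big(B-Nh+Nh_0-\sum_{j\ge1}\mathcal E_j\Big).$$
Together with (5.1) and (5.2), this proves the proposition. ∎

## 6. Proof of Theorem A

Take $k$ and $s$ as in Proposition 8, and an integer $K\ge\max(K_0,s)$. Let $B\in\mathcal C^s_{\rm sol}$.

Proposition 7 gives $w'\in\mathcal W^K$ with $[w']_K\le C_\eta\|B\|_{\mathcal C^s}$. The field $B'=B-Lw'$ is divergence-free. By that proposition and Lemma 3(a),
$$\|B'\|_{\mathcal C^s}\le C_\eta\|B\|_{\mathcal C^s},\qquad\|B'\|_{\mathcal C^{-K}}\le C\eta\|B\|_{\mathcal C^s}.$$
Put $w''=w'+QB'$. By Proposition 8,
$$[w'']_k\le C_\eta\|B\|_{\mathcal C^s},\qquad\|B-Lw''\|_{\mathcal C^s}\le C\eta\|B\|_{\mathcal C^s},$$
where $C$ is independent of $\eta$. Fix $\eta$ so that $C\eta\le\frac12$.

The remainder $B-Lw''$ is again divergence-free, so we can iterate. The resulting series converges geometrically in $\mathcal W^k$. Its sum $w$ satisfies $Lw=B$ and $[w]_k\le C\|B\|_{\mathcal C^s}$. The case $k=0$ is the first assertion of the theorem, and the case $k\ge1$ is the second. ∎

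## 7. Drifts and the concentration limit

### Proof of Theorem C

**Part 1.** If $G$ is admissible, then $w(x,v)=-\int_0^\infty G(x,rv)r^n\,dr$ is a bounded first integral and $B_G=Lw$. So $B_G$ is bounded and divergence-free.

Conversely, let $B\in C_b^{1,\alpha}$ be divergence-free, and let $w$ be given by Theorem A with $m=1$. Continuous functions on the manifold $\Sigma$ can be approximated uniformly by smooth ones. Hence $w=\sum_{j\ge0}w_j$, where the $w_j$ are smooth first integrals with $\|w_j\|_\infty\le C4^{-j}$.

Choose smooth $\omega_j\ge0$, supported in $(2^{-j-1},2^{-j})$, with $\int\omega_j(r)r^n\,dr=1$. Set
$$G(x,rv)=\sum_j\big(\|w_j\|_\infty-w_j(x,v)\big)\,\omega_j(r).$$
This kernel is nonnegative, flow-invariant, smooth off the zero section, and zero for $r\ge1$. Moreover
$$\int k_G(r)r^{n-1}dr\le C\sum_j4^{-j}2^j<\infty .$$
Constants have zero first moment, so $B_G=\sum_jLw_j=B$. Thus $G$ is admissible and $B\in\mathcal X$.

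**Part 2.** Use the Klein model, in which geodesics are chords, and let $\mu(x)\,dx$ be the volume element. Fix a non-zero real cutoff $\rho$ supported near the origin. With $\lambda=2^j$, put
$$\Psi_j=j\lambda^{-2}\rho\sin(\lambda x_1),\qquad B_j=\mu^{-1}\big(\partial_1\Psi_j\,\partial_2-\partial_2\Psi_j\,\partial_1\big),\qquad f_j=\rho\cos(\lambda x_1)\,dx_2 .$$
The fields $B_j$ are divergence-free and are bounded in $\mathcal C^s$ for each $s<1$. For large $j$ we have $(B_j,f_j)\ge cj/\lambda$.

On a chord with Euclidean direction $\theta$, integration by parts gives $|If_j|\le C(1+\lambda|\theta_1|)^{-2}$. On the compact set of chords meeting $\operatorname{supp}\rho$, the Liouville measure is comparable to the Euclidean one. Hence $\|If_j\|_1\le C/\lambda$.

Move the pairs $(B_j,f_j)$ by isometries to widely separated balls, and let $B=\sum_jB_j$. If $B=Lw$ for a bounded first integral $w$, then $cj/\lambda\le C\|w\|_\infty/\lambda$ for all large $j$. This is impossible.

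**Part 3.** Let $w$ be a bounded first integral on $S\mathbb R^n$, and let $\xi\ne0$. If $\xi\cdot v\ne0$, the function $x\mapsto w(x,v)e^{-i\xi\cdot x}$ changes sign under translation by $\pi v/(\xi\cdot v)$. Its averages over large balls therefore tend to $0$. By dominated convergence, so do those of $Lw(x)e^{-i\xi\cdot x}$. If $Lw$ is periodic, its Fourier coefficients at all non-zero frequencies vanish, and it is constant. ∎

### Proof of Theorem D

Write $B=B_G$. The operator $\mathcal L_\varepsilon$ is bounded on $L^\infty$, so the equation has a unique local solution in that space. Since $G\ge0$ and $\mathsf f$ is nondecreasing, for every $k\in\mathbb R$,
$$\partial_t(u^\varepsilon-k)^\pm\le\mathcal L_\varepsilon\big(\mathsf f(u^\varepsilon)-\mathsf f(k)\big)^\pm . \tag{7.1}$$
Taking $k=\pm\|u_0\|_\infty$ and using Gronwall's lemma gives $\|u^\varepsilon(t)\|_\infty\le\|u_0\|_\infty$. So the solution is global.

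By the invariance of $G$ and of the Liouville measure, the adjoint $\mathcal L_\varepsilon^*$ is obtained from $\mathcal L_\varepsilon$ by replacing $\exp_x(\varepsilon V)$ with $\exp_x(-\varepsilon V)$. Let $\psi\in C_c^1(M)$, viewed as a function on $SM$. The quotient $\varepsilon^{-1}(\psi\circ\phi_{-\varepsilon r}-\psi)$ tends to $-rX\psi$ in $L^1(SM)$, and its norm is at most $r\|X\psi\|_1$. By dominated convergence in $r$, we get $\mathcal L_\varepsilon^*\psi\to B\psi$ in $L^1(M)$.

Let $\nu_{t,x}$ be a Young measure generated by a subsequence of $u^\varepsilon$. Adding the two inequalities (7.1) and passing to the limit gives
$$\int_0^\infty\!\!\int_M\Big(\langle\nu,|\cdot-k|\rangle\,\partial_t\psi+\langle\nu,|\mathsf f(\cdot)-\mathsf f(k)|\rangle\,B\psi\Big)+\int_M|u_0-k|\,\psi(0,\cdot)\ge0 \tag{7.2}$$
for all $k$ and all $0\le\psi\in C_c^1([0,\infty)\times M)$. When $\nu=\delta_u$, this is the definition of an entropy solution.

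The flow $\Psi_s$ of $B$ is complete and preserves volume, by Theorem C(1). In (7.2), take
$$\psi(t,y)=\int_{\mathbb R}\zeta(t,s)\,\omega(\Psi_{-s}y)\,ds,$$
where $\zeta,\omega\ge0$ are test functions. Then $B\psi$ is given by the same formula with $\partial_s\zeta$ in place of $\zeta$. Substitute $y=\Psi_sx$, let $\omega$ vary, and let $(k,\zeta)$ run through a countable dense set. We find that, for almost every $x$, the family $(t,s)\mapsto\nu_{t,\Psi_sx}$ satisfies the one-dimensional version of (7.2) for
$$\partial_tU+\partial_s\mathsf f(U)=0,\qquad U(0,s)=u_0(\Psi_sx).$$

DiPerna's uniqueness theorem [DP], in the form given in [EGH], states that a Young measure with uniformly bounded support satisfying these one-dimensional inequalities is the Dirac mass at the Kruzhkov solution. By Fubini's theorem, $\nu=\delta_u$ for a function $u$ determined by $u_0$.

The same argument applies to any entropy solution, which proves uniqueness. Every subsequential Young measure thus equals $\delta_u$, and so $u^\varepsilon\to u$ in $L^1_{\rm loc}$. ∎

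## References

- [BT] V. Baladi, M. Tsujii, *Anisotropic Hölder and Sobolev spaces for hyperbolic diffeomorphisms*, Ann. Inst. Fourier 57 (2007).
- [DP] R. DiPerna, *Measure-valued solutions to conservation laws*, Arch. Rational Mech. Anal. 88 (1985).
- [DS] N. Dairbekov, V. Sharafutdinov, *On conformal Killing symmetric tensor fields on Riemannian manifolds*, Siberian Adv. Math. 21 (2011).
- [DU] N. Dairbekov, G. Uhlmann, *Reconstructing the metric and magnetic field from the scattering relation*, Inverse Probl. Imaging 4 (2010).
- [EGH] R. Eymard, T. Gallouët, R. Herbin, *Existence and uniqueness of the entropy solution to a nonlinear hyperbolic equation*, Chinese Ann. Math. Ser. B 16 (1995).
- [EMZ] N. Eptaminitakis, F. Monard, Y. Zou, *The hyperbolic X-ray transform: new range characterizations, mapping properties and functional relations*, arXiv:2405.02521.
- [Ep] N. Eptaminitakis, *Stability estimates for the X-ray transform on simple asymptotically hyperbolic manifolds*, arXiv:2104.01674.
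- [GBL] Y. Guedes Bonthonneau, T. Lefeuvre, *Radial source estimates in Hölder–Zygmund spaces for hyperbolic dynamics*, arXiv:2011.06403.
- [GGSU] C. R. Graham, C. Guillarmou, P. Stefanov, G. Uhlmann, *X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds*, arXiv:1709.05053.
- [GIMM] M. d. M. González, L. I. Ignat, D. Manea, S. Moroianu, *Concentration limit for non-local dissipative convection-diffusion kernels on the hyperbolic space*, arXiv preprint, February 2023.
- [GoL] S. Gouëzel, T. Lefeuvre, *Classical and microlocal analysis of the X-ray transform on Anosov manifolds*, arXiv:1904.12290.
- [Gu] C. Guillarmou, *Invariant distributions and X-ray transform for Anosov flows*, arXiv:1408.4732.
- [LRS] J. Lehtonen, J. Railo, M. Salo, *Tensor tomography on Cartan–Hadamard manifolds*, arXiv:1705.10126.
- [PS] G. Paternain, M. Salo, *Carleman estimates for geodesic X-ray transforms*, arXiv:1805.02163.
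- [PSU] G. Paternain, M. Salo, G. Uhlmann, *Invariant distributions, Beurling transforms and tensor tomography in higher dimensions*, arXiv:1404.7009.
- [PU] L. Pestov, G. Uhlmann, *Two dimensional compact simple Riemannian manifolds are boundary distance rigid*, Ann. of Math. 161 (2005).
- [PZ] G. Paternain, H. Zhou, *Invariant distributions and the geodesic ray transform*, arXiv:1511.04547.
- [Sh] M. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992).
- [SSU] V. Sharafutdinov, M. Skokan, G. Uhlmann, *Regularity of ghosts in tensor tomography*, J. Geom. Anal. 15 (2005).
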